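\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\tD}{\widetilde D}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\sw}{^{\mathrm{sw}}}
\newcommand{\vir}{^{\mathrm{vir}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Spec}{Spec}
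\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Symmetry of cylinder counts]{A short proof of the symmetry of cylinder counts\\ in log Calabi-Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 12J20 14G22 14J26}
\keywords{cylinder, spine, log Calabi-Yau surface, valuation, ramification index}

\begin{abstract}
We give a short proof of Yu's theorem that the number of holomorphic cylinders in a log Calabi-Yau surface is independent of the orientation of the spine.
The point constraint is imposed at a point whose tropical coordinates are rationally independent.
The count then becomes a weighted sum of ramification indices, each given by the determinant of a $2\times2$ matrix.
A bend of the spine multiplies this matrix by a shear, and the symmetry follows.
The proof applies to every Looijenga pair and to the virtual counts as originally defined.
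Its tools are Ostrowski's lemma and the forgetful axiom of Gromov-Witten theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mirror of a log Calabi-Yau surface is assembled from counts of holomorphic curves whose boundaries lie on fibers of an SYZ fibration.
Yu \cite{YuI} used non-archimedean geometry to define such counts for cylinders, as a geometric counterpart of the broken lines of Gross, Hacking and Keel \cite{GHK}.
His definition singles out one of the two boundaries, at which a point constraint is imposed.
The main theorem of \cite{YuI}, the \emph{symmetry property}, says that the other boundary gives the same number.
Our purpose is to derive this theorem from classical valuation theory.

\bigskip
In more detail, let $(Y,D)$ be a Looijenga pair with tropical base $B$.
A spine $L$ is a piecewise linear path in $B$ which bends only in the radial direction.
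For an extendable spine $L$ and a class $\beta\in\NE(Y)$, the number $N(L,\beta)$ is a virtual count of rational curves which follow $L$ tropically and pass through a point $p$ lying over the initial end of $L$.
If $L\sw$ denotes the reversed spine, the theorem reads
\[N(L,\beta)=N(L\sw,\beta).\]
It is \cite[Theorem 6.3]{YuI}, and Theorem \ref{thm:symmetry} below.
We prove it in the original generality.
In particular, $Y\setminus D$ need not be affine and may contain complete curves, and no transversality is asked of $L$.

The argument runs as follows.
The virtual class is a linear combination of two-parameter families of curves.
Let $F$ be the function field of the base of one such family.
Whether a generic member follows $L$ depends only on the valuation $\nu$ that it induces on $F$.
Suppose that $p$ lies over a piece $r\mapsto b+rn$ of the spine, and that its tropical coordinates are linearly independent over $\Q$.
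Then the number of members which pass through $p$ and induce $\nu$ is a ramification index, equal to
\[\big[\nu(F^\times):\Z b_1+\Z b_2\big].\]
A radial bend changes the vector $b=(b_1,b_2)$ by a rational shear, which preserves this index.
So the counts at the two ends agree term by term, and there is no need to deform one into the other.

From \cite{YuI} we take only the construction of $N(L,\beta)$, which is needed to state the theorem (see Remark \ref{rem:original}).

\bigskip
The sections are arranged as follows.
Section \ref{sec:valuations} records two standard facts on valuations.
In Section \ref{sec:spines} we attach a shear to each bend of a spine.
Section \ref{sec:counts} recalls the definition of $N(L,\beta)$.
The theorem is proved in Section \ref{sec:symmetry}, and Section \ref{sec:example} illustrates the proof on a del Pezzo surface.

\bigskip
\paragraph{\bfseries Related works}
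The proof in \cite[\S6]{YuI} adds a fourth marked point and joins two evaluation maps by two successive analytic homotopies.
It needs a maximum principle on Berkovich spaces, the properness of both homotopies as maps of analytic stacks, and the constancy of virtual degrees along them.

The work closest to ours is that of Keel and Yu \cite{KY}, extended by Keel, White and Yu \cite{KWY}.
In \cite{KY} the symmetry is generalized to transverse spines in affine log Calabi-Yau varieties containing a torus.
The proof goes through the theory of skeletal curves, which rests on Temkin's metrization of pluricanonical forms.
The idea of working over a trivially valued field and placing the constraint at a point of the skeleton is theirs.
What we add is that, on a surface and at a point of maximal rational rank, the local degrees can be read off from the spine.
This makes the theory of skeletal curves unnecessary for the present theorem.

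Lattice indices are familiar as multiplicities in tropical and logarithmic curve counting \cite{NS,GS}.
For affine varieties, Hinault and Yu \cite{HY} write cylinder counts as weighted sums of logarithmic Gromov-Witten invariants, and our formula \eqref{eq:formula} may be seen as an elementary relative of theirs.
Lemma \ref{lem:shear} is a variant of the conservation of angular momentum along broken lines, used in \cite{CGM}.

\section{Valuations and tropicalization}\label{sec:valuations}

All fields contain $\C$ and all embeddings of fields are $\C$-linear.
Valuations are real-valued and trivial on $\C$.
Let $(K,\val)$ be the field $\C(\!(t^\R)\!)$ of Hahn series.
It is complete and algebraically closed, has residue field $\C$, and contains the ground field $\C(\!(t)\!)$ of \cite{YuI}.

We call real numbers \emph{independent} if they are linearly independent over $\Q$.
If the terms of a finite sum have distinct valuations, then the valuation of the sum is the least of them.
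Hence elements with independent valuations are algebraically independent over $\C$.

For a valued field $(F,\nu)$ and $r\in\R$, the \emph{Gauss valuation} $\nu_r$ on $F(z)$ is defined by
\begin{equation}\label{eq:gauss}
\nu_r\Big(\sum_i c_iz^i\Big)=\min_i\big(\nu(c_i)+ir\big).
\end{equation}

\begin{lem}\label{lem:ostrowski}
Let $E'/E$ be a finite extension, $\iota\colon E\to K$ an embedding, and $w$ a valuation on $E'$ extending $\val\circ\,\iota$.
The number of embeddings $\sigma\colon E'\to K$ with $\sigma|_E=\iota$ and $\val\circ\,\sigma=w$ is the ramification index $[w(E'^\times):w(E^\times)]$.
\end{lem}
\begin{proof}
As $K$ is complete and algebraically closed, this number is the degree $[\widehat E':\widehat E]$ of the extension of completions \cite[Chapter II, \S8]{Neu}.
Ostrowski's lemma says that a finite extension of complete valued fields of residue characteristic zero has degree $ef$, where $e$ is the ramification index and $f$ the residue degree \cite[\S3.3]{EP}.
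Here $f=1$, because the residue field of $E$ is $\C$.
\end{proof}

Fix a Looijenga pair $(Y,D)$, that is, a smooth connected complex projective surface with a singular nodal anticanonical curve.
As in \cite[\S3]{YuI}, we take $D$ to be a cycle $D_1+\dots+D_l$ of smooth rational curves with $l\ge3$.
The \emph{tropical base} $B\subset\R^l$ is the union of the cones $\Delta_{i,i+1}=\R_{\ge0}\mathbf e_i+\R_{\ge0}\mathbf e_{i+1}$ for $i\in\Z/l$.
Its origin is denoted by $O$.
Put $X=Y\setminus D$ and $\tX=\Gm\times X$, and let $z$ be the coordinate on $\Gm$.

Let $x$ be a point of $\tX$ with values in a valued field $(E,w)$.
It has a center on the proper variety $\bbP^1\times Y$.
Choose a local equation $\xi_i$ of each $D_i$ at the center, and set
\[\trop_w(x)=\Big(w(z(x)),\ \sum_iw(\xi_i(x))\,\mathbf e_i\Big)\in\R\times B.\]
The second component is the retraction $\tau$ of \cite{YuI}.
We drop the subscript when $E=K$.

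A point of $\R\times\Delta_{i,i+1}$ has three coordinates.
We call the point \emph{irrational} if they are independent.

\begin{lem}\label{lem:monomial}
Let $P\in\R\times B$ be irrational.
Every point $x$ with $\trop_w(x)=P$ lies over the generic point of $\tX$.
All such points induce the same valuation on $\C(\tX)$, and its value group is generated by the coordinates of $P$.
\end{lem}
\begin{proof}
The functions $z,\xi_i,\xi_{i+1}$ have independent valuations at $x$, which gives the first assertion.
Since no coordinate of $P$ vanishes, the center of $x$ is a closed point determined by $P$, with regular parameters $z^{\pm1},\xi_i,\xi_{i+1}$.
These parameters have positive valuations, and distinct monomials in them have distinct valuations.
Expanding modulo a high power of the maximal ideal, we see that the valuation of a nonzero element of the local ring is the least valuation of a monomial in its Taylor series.
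\end{proof}

Substituting powers of $t$ for the three parameters shows that there is a point $p\in\tX(K)$ with $\trop(p)=P$.

\section{Spines and shears}\label{sec:spines}

In this section we recall the notion of spine from \cite[\S4]{YuI}, in parametrized form, and compare its linear pieces.

The space $B\setminus O$ is covered by the following charts.
On the interior of $\Delta_{i,i+1}$ we have the two coordinates of the cone.
On the interior of $\Delta_{i-1,i}\cup\Delta_{i,i+1}$ we have the map which is linear on both cones and sends $\mathbf e_{i-1},\mathbf e_i,\mathbf e_{i+1}$ to $(1,0)$, $(0,1)$, $(-1,-D_i^2)$.
All transition maps lie in $\mathrm{GL}_2(\Z)$.

\begin{defin}\label{def:spine}
A \emph{spine} is a continuous map $h\colon[s_1,s_2]\to B\setminus O$ made of finitely many pieces, each given in a chart by
\[h(r)=b+rn,\qquad b\in\R^2,\quad n\in\Z^2,\]
subject to two conditions:
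\begin{enumerate}[(i)]
\item No piece is radial, that is, $\det(b,n)\ne0$.
\item At a parameter $r_0$ where two pieces meet, the jump of the derivative is a nonnegative multiple of $h(r_0)$.
\end{enumerate}
We call $r_0$ a \emph{bend} if the jump is nonzero, and we call the vectors $b$ the \emph{intercepts} of $h$.
An \emph{extended spine} is defined in the same way, with $\R$ in place of $[s_1,s_2]$.
A spine is \emph{extendable} if prolonging it straight at both ends gives an extended spine.
\end{defin}

\begin{lem}\label{lem:shear}
Let $b$ and $b'$ be the intercepts of any two pieces of an extended spine, in any charts.
Then $b'=Ab$ for some $A\in\mathrm{GL}_2(\Q)$ with $\det A=\pm1$.
\end{lem}
\begin{proof}
A change of chart acts through $\mathrm{GL}_2(\Z)$.
So it suffices to treat two pieces $b+rn$ and $b'+rn'$ which meet at a bend $r_0$ inside one chart.
The integral vector $e=n'-n$ is a nonzero multiple of $b+r_0n$.
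Hence $\det(e,n)\neq0$ and $\det(e,b)+r_0\det(e,n)=0$.
By continuity at $r_0$,
\[b'=b-r_0e=b+\frac{\det(e,b)}{\det(e,n)}\,e.\]
The linear map $x\mapsto x+\frac{\det(e,x)}{\det(e,n)}\,e$ is a shear with rational coefficients.
\end{proof}

\section{Cylinder counts}\label{sec:counts}

This section recalls the construction of \cite[\S5]{YuI}.
Fix an extendable spine $L$ with domain $[s_1,s_2]$ and a class $\beta\in\NE(Y)$.
Let $h\colon\R\to B$ be the extension of $L$.
The associated \emph{tropical cylinder} $Z\subset\R\times B$ is the union of the graph of $h$ and of the segments $\{r\}\times[O,h(r)]$, where $r$ runs over the bends.

The construction uses a smooth toroidal modification $\tY$ of $\bbP^1\times Y$ which compactifies $\tX$.
The two ends of $Z$ correspond to boundary divisors $\tD_1,\tD_2\subset\tY$, lying over $z=\infty$ and $z=0$.
The pair $(L,\beta)$ determines a finite set of curve classes on $\tY$ \cite[Definition 5.1]{YuI}.
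All that matters here is that they have degree one over $\bbP^1$ and anticanonical degree two.

For $n=2,3$, let $\cM_n$ be the stack of $n$-pointed genus zero stable maps to $\tY$ in these classes which send the first two marked points to $\tD_1$ and $\tD_2$.
It is a proper Deligne-Mumford stack.
Gysin pullback of the usual virtual class along $\tD_1\times\tD_2\hookrightarrow\tY\times\tY$ gives a rational Chow class $[\cM_n]\vir$ of dimension $n$.
All of these objects are defined over $\C$, and those of \cite{YuI} are their base changes to $\C(\!(t)\!)$.

\begin{defin}\label{def:type}
A stable map $f\colon C\to\tY$ in $\cM_2$, defined over a valued field, is \emph{of type $Z$} if
\begin{enumerate}[(i)]
\item it meets $\tY\setminus\tX$ only at the two marked points, and
\item $\trop_w(f(c))\in Z$ for every other point $c$ of $C$ with values in any valued extension $(E,w)$.
\end{enumerate}
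A stable map in $\cM_3$ is of type $Z$ if its image in $\cM_2$ is.
\end{defin}

Any two valued extensions of a valued field embed in a common one.
So a stable map is of type $Z$ if and only if its base change to a given valued extension is.

\begin{defin}[Yu]\label{def:N}
Take $s$ sufficiently close to $s_1$, and $p\in\tX(K)$ with $\trop(p)=(s,h(s))$.
The number $N(L,\beta)$ is the degree of the zero-cycle class $p^![\cM_3]\vir$ on the open and closed part of the fiber $\ev_3^{-1}(p)$ formed by the stable maps of type $Z$.
\end{defin}

\begin{rem}\label{rem:original}
We compare this with the original wording.
In \cite[\S5]{YuI} one fixes a thin neighborhood $U$ of $Z$, and an affinoid domain, with algebra $A_1$, over a small neighborhood of $(s_1,h(s_1))$.
The stable maps lying over $U$ form an open and closed substack of $\cM_3\times_{\tY}\Spec A_1$, and $N(L,\beta)$ is its virtual degree over $\Spec A_1$.
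This degree is read off there at a rigid point; by conservation of number a $K$-point serves equally well.
The neighborhood $U$ is constructed in \cite[\S4]{YuI} so that these maps tropicalize to cylinders which bend over the same rays as $Z$ and have edges parallel to those of $Z$.
The only such cylinder through $(s,h(s))$ is $Z$, so the fiber over $p$ is the one in Definition \ref{def:N}.
Yu's own summary \cite[\S2]{YuII} also states the definition without $U$.

The statement of the symmetry property presupposes that $N(L,\beta)$ is well defined in this way, and we do not redo the construction.
It concerns one end of $L$ at a time.
It does not allow $p$ to cross a bend $r_0$, because all enlargements of $Z$ centered at $(r_0,O)$ pass through $(r_0,h(r_0))$.
\end{rem}

We need two formal observations about Definition \ref{def:N}.

First, the reversed spine $L\sw$ has extension $r\mapsto h(-r)$.
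Its data are obtained from those of $L$ by the substitution $z\mapsto z^{-1}$ and the exchange of the first two marked points.
Thus, as in \cite[\S6]{YuI}, the number $N(L\sw,\beta)$ is given by Definition \ref{def:N} with the same $Z$ and $\cM_3$, but with $s$ close to $s_2$.

Second, the action of $\Gm$ on $\bbP^1$ lifts to $\tY$.
For $a\in\R$, the element $t^a\in\Gm(K)$ preserves the divisors $\tD_i$, the curve classes and the virtual class, and it adds $a$ to the first tropical coordinate.
So the count is unchanged if we replace $h(r)$ by $h(r-a)$, $s$ by $s+a$, and $p$ by $t^ap$.

\section{The symmetry property}\label{sec:symmetry}

Two lemmas precede the theorem.
The first turns the virtual count into a count of field embeddings, and the second counts the embeddings.

Every integral closed substack of $\cM_2$ admits a finite surjection from an integral scheme \cite[Proposition 2.6]{Vis}.
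So we can write $[\cM_2]\vir$ as the pushforward of a finite sum
\[\sum_jm_j[V_j],\qquad m_j\in\Q,\]
where the $V_j$ are proper integral complex surfaces mapping to $\cM_2$.
Let $F_j=\C(V_j)$, and let $f_j$ be the stable map over $F_j$ given by the generic point of $V_j$.
The function $z$ has degree one on its domain.
Hence $z$ is nonconstant on exactly one component, the \emph{horizontal component}, whose function field is $F_j(z)$.
Let $\Phi_j\in\tY(F_j(z))$ be the restriction of $f_j$ to the generic point of that component.

Let $\Sigma_j$ be the set of valuations on $F_j$ for which $f_j$ is of type $Z$.
No point constraint enters the definition of $m_j$, $\Phi_j$ or $\Sigma_j$.

In both lemmas, $s$ is close to $s_1$ or to $s_2$, the point $(s,h(s))$ is irrational, and $p\in\tX(K)$ satisfies $\trop(p)=(s,h(s))$.
We write $N_p$ for the degree in Definition \ref{def:N}.

\begin{lem}\label{lem:embeddings}
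We have
\[N_p=\sum_jm_j\cdot\#\big\{\sigma\colon F_j(z)\to K\ \big|\ \sigma(\Phi_j)=p,\ \ \val\circ\,\sigma|_{F_j}\in\Sigma_j\big\}.\]
\end{lem}
\begin{proof}
The forgetful map $\pi\colon\cM_3\to\cM_2$ is the universal curve, $\ev_3$ is the universal map, and $[\cM_3]\vir=\pi^*[\cM_2]\vir$.
This is the forgetful axiom \cite{BM,Beh}; the two divisor conditions do not affect it, since Gysin maps commute with flat pullback.
So $[\cM_3]\vir$ is the pushforward of $\sum_jm_j[\cC_j]$, where $\cC_j\to V_j$ is the pullback of the universal curve.

The scheme $\cC_j$ is proper, reduced and of pure dimension three.
Hence $\cC_j\to\tY$ is finite \'etale, possibly of degree zero, over a dense open subset of $\tY$.
By Lemma \ref{lem:monomial}, $p$ lies over the generic point of $\tY$.
Therefore $p^![\cC_j]$ is the sum of the finitely many points $c\in\cC_j(K)$ over $p$, each with multiplicity one, and each $c$ lies over a generic point of $\cC_j$.
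Such a point determines an embedding $F_j\to K$, and its stable map is the corresponding base change of $f_j$.
This map is of type $Z$ exactly when the valuation induced on $F_j$ belongs to $\Sigma_j$.

Suppose that $c$ lies on a component other than the horizontal one.
On this component $z$ equals $z(p)\in K^\times$, so it contains neither of the first two marked points.
It is not contracted, since $c$ is isolated in the fiber over $p$.
It is thus the generic member of a family of rational curves dominating $Y$.
Such a curve is free \cite[II.3.10]{Kol}, so it has positive degree against $-K_Y=D$.
This violates Definition \ref{def:type}(i), and $c$ does not contribute.
The remaining points $c$ are the embeddings $\sigma\colon F_j(z)\to K$ with $\sigma(\Phi_j)=p$.
\end{proof}

\begin{lem}\label{lem:index}
Write $h(r)=b+rn$ near $s$, in the coordinates of the cone $\Delta_{i,i+1}$ containing $h(s)$.
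Let $\nu\in\Sigma_j$ and $\Lambda=\nu(F_j^\times)$.
Then $b_1,b_2$ are independent elements of $\Lambda$, and
\[\#\big\{\sigma\colon F_j(z)\to K\ \big|\ \sigma(\Phi_j)=p,\ \ \val\circ\,\sigma|_{F_j}=\nu\big\}=[\Lambda:\Z b_1+\Z b_2]<\infty.\]
\end{lem}
\begin{proof}
By Definition \ref{def:type}, $\trop_{\nu_r}(\Phi_j)$ is a point of $Z$ with first coordinate $r$.
There is no bend near $s$, so for $r$ near $s$ this point is $(r,h(r))$.
In other words,
\[\nu_r(\xi_i(\Phi_j))=b_1+rn_1,\qquad\nu_r(\xi_{i+1}(\Phi_j))=b_2+rn_2.\]
By \eqref{eq:gauss}, the left sides are piecewise affine functions of $r$ with constant terms in $\Lambda$.
Hence $b_1,b_2\in\Lambda$.

The coordinates of $(s,h(s))$ generate the group $\Z b_1+\Z b_2+\Z s$, so $b_1,b_2,s$ are independent.
As $F_j$ has transcendence degree two, $\Lambda$ does not contain three independent elements.
Hence $\Q\Lambda=\Q b_1+\Q b_2$, and this space does not contain $s$.
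Consider any extension of $\nu$ to $F_j(z)$ which gives $z$ the value $s$.
The nonzero terms of a polynomial in $z$ then have distinct valuations, so the extension is $\nu_s$.
Since $\val z(p)=s$, we are counting the embeddings $\sigma$ with $\sigma(\Phi_j)=p$ and $\val\circ\,\sigma=\nu_s$.

Now apply Lemma \ref{lem:monomial} to $\trop_{\nu_s}(\Phi_j)=\trop(p)$.
It shows that $\Phi_j$ embeds $\C(\tX)$ in $F_j(z)$, that $\nu_s$ restricts to the valuation induced by $p$, and that the latter has value group $\Z b_1+\Z b_2+\Z s$.
The extension $F_j(z)/\C(\tX)$ is finite, because both fields are finitely generated of transcendence degree three.
By Lemma \ref{lem:ostrowski}, the number of embeddings is
\[[\Lambda\oplus\Z s:\Z b_1\oplus\Z b_2\oplus\Z s]=[\Lambda:\Z b_1+\Z b_2].\qedhere\]
\end{proof}

\begin{thm}[Symmetry property]\label{thm:symmetry}
For every Looijenga pair $(Y,D)$, every extendable spine $L$ and every $\beta\in\NE(Y)$,
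\[N(L,\beta)=N(L\sw,\beta).\]
\end{thm}
\begin{proof}
No piece of $h$ is radial.
So we can choose $s$ close to $s_1$ and $s'$ close to $s_2$ such that $h(s)$ and $h(s')$ lie on rays of irrational slope.
After translating the parameter by a real number outside a countable set, as at the end of Section \ref{sec:counts}, both $(s,h(s))$ and $(s',h(s'))$ are irrational.
Let $b$ and $b'$ be the intercepts at $s$ and $s'$, in cone coordinates.
Lemmas \ref{lem:embeddings} and \ref{lem:index} give the finite sum
\begin{equation}\label{eq:formula}
N(L,\beta)=\sum_jm_j\sum_{\nu\in\Sigma_j}\big[\nu(F_j^\times):\Z b_1+\Z b_2\big],
\end{equation}
and the same formula for $N(L\sw,\beta)$ with $b'$ in place of $b$.

Fix $j$ and $\nu\in\Sigma_j$.
By Lemma \ref{lem:index}, the subgroup $\nu(F_j^\times)\subset\R$ is free of rank two.
Let $\lambda$ be the column vector formed by a basis, and write $b=M\lambda$ and $b'=M'\lambda$ with integer matrices $M,M'$.
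The two indices to be compared are $|\det M|$ and $|\det M'|$.
By Lemma \ref{lem:shear}, $M'\lambda=AM\lambda$ for a rational matrix $A$ with $\det A=\pm1$.
The entries of $\lambda$ are independent, so $M'=AM$, and the indices are equal.
\end{proof}

\begin{rem}
We never needed to know the surfaces $V_j$ or the weights $m_j$.
This is why complete curves in $X$, multiple covers and components of excess dimension require no separate treatment.
\end{rem}

\section{An example with one bend}\label{sec:example}

We illustrate the proof on the curves found in \cite[\S7]{YuI}.
Let $Y$ be the blowup of $\bbP^1\times\bbP^1$ at $(x,y)=(-1,0)$, and let $D$ be the strict transform of the toric boundary.
Put $u=y/(x+1)$.
Then $(\val x,\val u)$ is a chart of $B$ around the ray of the strict transform of $\{y=0\}$.

Fix integers $0<q<d$ and $m$, and factor $1+T^d=\prod_{i=1}^d(1+\zeta_iT)$.
Each subset $J\subset\{1,\dots,d\}$ with $q$ elements gives a curve over $F=\C(\alpha,\gamma)$:
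\[x=(\alpha z)^d,\qquad u=\frac{\gamma\,(\alpha z)^m}{\prod_{i\in J}(1+\zeta_i\alpha z)}.\]
Let $\nu$ be the valuation on $F$ with given independent values $a=\nu(\alpha)$ and $g=\nu(\gamma)>0$.
The spine bends at $r=-a$, and the intercepts before and after the bend are
\[b=\big(da,\ g+(m-q)a\big),\qquad b'=\big(da,\ g+ma\big).\]
They differ by the shear $b'_2=b_2+\frac qdb_1$, which is not integral.
Accordingly, $\Z b_1+\Z b_2$ and $\Z b'_1+\Z b'_2$ are different subgroups of $\nu(F^\times)=\Z a\oplus\Z g$, but both have index $d$.

Multiplying $\alpha$ by a $d$-th root of unity permutes the subsets $J$ and rescales $\gamma$, so the $\binom dq$ families together parametrize each curve $d$ times.
With the resulting weights $1/d$, the sum \eqref{eq:formula} equals $\binom dq$ on either side of the bend, in agreement with \cite[Theorem 7.1]{YuI}.

\end{document}
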